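\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{The Inducibility of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pippenger and Golumbic showed that every $k$-vertex graph has inducibility at least $k!/(k^k-k)$, and Fox, Huang and Lee proved that almost all graphs attain this value. In this paper, we determine how sparse a random graph can be while still attaining it: for $G(k,p)$, there is a sharp threshold at $p=(\log k)/k$. We also prove that for every sufficiently large fixed $r$, almost all $r$-regular graphs have inducibility exactly $k!/(k^k-k)$. Both results follow from a deterministic criterion, whose proof is based on the weighting method that Fox and Sauermann used for the Edge-statistics Conjecture.
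\end{abstract}

\section{Introduction}

Given a graph $H$ on $k\geq 2$ vertices, Pippenger and Golumbic \cite{PG} asked how likely it can be that $k$ random vertices of a large graph induce a copy of $H$. More precisely, let $I(H,n)$ be the maximum, over all $n$-vertex graphs, of the proportion of $k$-vertex subsets that induce a copy of $H$. This is a non-increasing function of $n\geq k$, and its limit $\ind(H)$ is called the \emph{inducibility} of $H$. By taking a balanced blow-up of $H$ and repeating the construction inside each part, they obtained
\begin{equation}\label{eq-PG}
\ind(H)\geq \frac{k!}{k^k-k}.
\end{equation}

It is a basic problem to decide for which graphs this bound is tight. Pippenger and Golumbic conjectured that it is tight for all cycles of length at least $5$. Balogh, Hu, Lidick\'y and Pfender \cite{BHLP} proved this for the $5$-cycle, and Kr\'al', Norin and Volec \cite{KNV}, improving on Hefetz and Tyomkyn \cite{HT}, proved it up to a factor of $2$ for all lengths. Fox, Huang and Lee \cite{FHL} showed that \eqref{eq-PG} is tight for almost all graphs, and Yuster \cite{Y} independently showed this up to a factor $1+o(1)$. Fox, Sauermann and Wei \cite{FSW} treated random Cayley graphs of abelian groups with edge density at least $k^{-1/5+o(1)}$, and Kiem and Wei \cite{KW} recently gave explicit examples, including Paley graphs of prime order. In an edge-coloured setting, Cairncross, Mizgerd and Mubayi \cite{CMM} proved the analogous statement for connected rainbow graphs of minimum degree at least $C\log k$.

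These results raise the question of how sparse a random graph can be before \eqref{eq-PG} stops being tight. Our first theorem shows that the transition happens at the connectivity threshold.

\begin{theorem}\label{thm-gnp}
Fix $\eps>0$, and let $H$ be the binomial random graph $G(k,p)$. If $\min\{p,1-p\}\geq (1+\eps)(\log k)/k$, then with high probability
\[\ind(H)=\frac{k!}{k^k-k}.\]
If $\min\{p,1-p\}\leq (1-\eps)(\log k)/k$, then with high probability $\ind(H)\geq 2\cdot k!/k^k$.
\end{theorem}

The second statement is easy, and is caused by isolated vertices in $H$ or its complement. Our next theorem shows that for regular graphs, where this obstruction is absent, the degree does not have to grow with $k$ at all.

\begin{theorem}\label{thm-reg}
For every sufficiently large fixed integer $r$, a uniformly random $r$-regular graph $H$ on $k$ vertices (with $rk$ even) satisfies $\ind(H)=k!/(k^k-k)$ with high probability.
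\end{theorem}

We are not aware of a published proof that \eqref{eq-PG} is tight for any infinite family of graphs of bounded degree.

Both theorems will be deduced from a deterministic criterion. Recall that a \emph{module} of $H$ is a vertex set $F$ such that each vertex outside $F$ is adjacent to all or to none of $F$. The graph $H$ is \emph{prime} if it has no module $F$ with $2\leq |F|<k$. Prime graphs on at least three vertices are connected.

\begin{definition}\label{def-rigid}
Let $d\geq 1$ and $0<\eta<1/10$. A $k$-vertex graph $H$ is \emph{$(d,\eta)$-rigid} if it satisfies the following conditions.
\begin{itemize}
\item[(i)] Its maximum degree is at most $d^2$, and $|N(u)\sm N[v]|\geq d$ for all distinct vertices $u$ and $v$.
\item[(ii)] For every set $U$ of at most $7\eta k$ vertices, at most $|U|/\sqrt d$ vertices of $H$ have at least $d/4$ neighbors in $U$.
\item[(iii)] Every isomorphism between two induced subgraphs of $H$ on at least $(1-2\eta)k$ vertices moves at most $5\eta k$ vertices.
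\item[(iv)] $H$ is prime.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-main}
For every $0<\eta<1/10$ there is $d_0$ such that the following holds for all $d\geq d_0$. If $H$ is a $(d,\eta)$-rigid graph on $k\geq 2$ vertices, then every $n$-vertex graph contains at most $n^k/(k^k-k)$ induced copies of $H$. In particular, $\ind(H)=k!/(k^k-k)$.
\end{theorem}

The usual approach to such results is to guess the images of a small set of vertices of $H$ that distinguishes all the others, see \cite{EL,FHL,FSW,Y}. In an $r$-regular graph such a set has $\Omega(k/r)$ vertices. Losing a factor $k$ for each of them is too expensive once $r$ is of order $\log k$ or smaller.

We instead use the key idea of Fox and Sauermann \cite[Section 2]{FS}, which builds on \cite{PG,HT,KNV} and is related to Radhakrishnan's proof of Bregman's theorem \cite{R}. One weights each copy by the reciprocals of the numbers of choices available while it is built vertex by vertex, so that the weights sum to at most $1$. One then averages over the order of the vertices, using that a vertex eligible at one step is ineligible at others. In our setting, this shows that every vertex of the host graph which is not a twin of a vertex of the copy causes a constant loss. The new ingredient is an encoding of the initial guesses whose cost is a small multiple of that same loss, and so the loss must essentially vanish. The last step is a stability argument of the kind used in \cite{BHLP,FHL,Y}.

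We remark that we do not determine what happens inside the window $p=(1+o(1))(\log k)/k$, or for small degrees such as $r=3$.

\medskip
\noindent\textit{Organization.} Section \ref{sec-main} contains the main part of the proof of Theorem \ref{thm-main}. It relies on two lemmas, which we prove in Sections \ref{sec-tame} and \ref{sec-classes}. In Section \ref{sec-random}, we deduce Theorems \ref{thm-gnp} and \ref{thm-reg}.

\medskip
\noindent\textit{Notation.} All logarithms are natural. We write $u\sim v$ for adjacency, $N(v)$ for the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$. ``With high probability'' means with probability tending to $1$ as $k\to\infty$.

In Sections \ref{sec-main} to \ref{sec-classes}, we fix $\eta$ and a $(d,\eta)$-rigid graph $H$ with vertex set $[k]$ and maximum degree $\Delta$, where $d$ is sufficiently large in terms of $\eta$. Note that $k>d$. In these sections, $o(1)$-terms tend to zero as $d\to\infty$, uniformly in everything except $\eta$, and the constants in $O$-terms are absolute. We call the vertices of $H$ \emph{roles}, and (i) to (iv) always refer to Definition \ref{def-rigid}.

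\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\subsection{A minimal counterexample}

Let $G$ be a finite graph with vertex set $V$ and non-negative vertex weights $\mu(w)$, and write $\mu(S)=\sum_{w\in S}\mu(w)$ for $S\su V$. For a map $x$ from a set of roles to $V$, let $\wt(x)=\prod_v\mu(x_v)$. An \emph{embedding} is an injective map $x\colon[k]\to V$ such that $x_u\sim x_v$ if and only if $u\sim v$. We say that $x$ \emph{contains} the vertices in its image. Let $Z(G,\mu)$ be the sum of $\wt(x)$ over all embeddings, and let $\tau=1/(k^k-k)$. We will prove that
\begin{equation}\label{eq-goal}
Z(G,\mu)\leq \tau\cdot \mu(V)^k.
\end{equation}
Taking all weights equal to $1$ and using \eqref{eq-PG} then gives Theorem \ref{thm-main}.

Suppose that \eqref{eq-goal} fails, and let $G$ be a graph with the fewest vertices for which it fails for some weights. Choose $\mu$ with $\mu(V)=k$ so as to maximize $Z=Z(G,\mu)$. Then $Z>\tau k^k>1$, and by minimality all weights are positive. Let $X$ be a random embedding, taking each value $x$ with probability $\wt(x)/Z$.

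\begin{lemma}\label{lem-basic}
The following statements hold.
\begin{itemize}
\item[(a)] $\Pr[w\in X]=\mu(w)$ for every $w\in V$.
\item[(b)] $\Pr[w_1,\dots,w_s\in X]\leq e^s\mu(w_1)\dotsm\mu(w_s)$ for all distinct $w_1,\dots,w_s\in V$.
\item[(c)] $\mu(N(w))\leq 3\Delta$ for every $w\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
The polynomial $Z(G,\mu)$ is homogeneous of degree $k$ and has degree at most one in each weight. At the maximum all its partial derivatives are equal, and by Euler's identity they are equal to $Z$. This gives (a).

By homogeneity and maximality, any other weights $\mu'$ satisfy
\[Z(G,\mu')\leq Z\cdot(\mu'(V)/k)^k\leq Z\cdot e^{\mu'(V)-k}.\]
Adding $1$ to the weights of $w_1,\dots,w_s$ gives $Z(G,\mu')\geq Z\cdot \Pr[w_1,\dots,w_s\in X]/\prod_i\mu(w_i)$, which proves (b).

For (c), add $1$ to the weight of $w$ and halve the weights in $N(w)$. An embedding containing $w$ contains at most $\Delta$ vertices of $N(w)$, so $Z(G,\mu')\geq 2^{-\Delta}Z$ by (a). Hence $2^{-\Delta}\leq e^{1-\mu(N(w))/2}$, and (c) follows.
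\end{proof}

The next definition measures how far $G$ is from a blow-up of $H$.

\begin{definition}\label{def-system}
A \emph{class system} consists of disjoint, possibly empty, sets $K_1,\dots,K_k\su V$ with $\mu(K_v)\leq 2$. Let $B=V\sm(K_1\cup\dots\cup K_k)$. A pair $\{w,w'\}$ with $w\in K_u$, $w'\in K_v$ and $u\neq v$ is \emph{wrong} if exactly one of $w\sim w'$ and $u\sim v$ holds. The \emph{defects} are the singletons $\{w\}\su B$, of weight $\mu(w)$, and the wrong pairs $\{w,w'\}$, of weight $\mu(w)\mu(w')$. We write $\omega$ for the total weight of the wrong pairs, and $\nu=\mu(B)+\omega$.

A role $v$ is \emph{placed} by an embedding $x$ if $x_v\in K_v$. The embedding $x$ is \emph{tame} if it contains fewer than $\eta k/2$ pairwise disjoint defects, and contains at most $\eta k$ vertices of each class.
\end{definition}

We postpone the proofs of the following two lemmas to Sections \ref{sec-tame} and \ref{sec-classes}, respectively.

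\begin{lemma}\label{lem-tame}
Consider a class system with $\nu\leq \eta k/200$.
\begin{itemize}
\item[(a)] For $0\leq s\leq 2$ and distinct $w_1,\dots,w_s\in V$, the probability that $X$ contains $w_1,\dots,w_s$ and is not tame is at most $e^{-\eta k/3}\mu(w_1)\dotsm\mu(w_s)$.
\item[(b)] Let $x$ be tame, let $M$ be the set of roles that are not placed, and let $T$ be the set of roles in $M$ with at least $d/4$ neighbors in $M$. Then $|M|\leq 7\eta k$ and $|T|\leq |M|/\sqrt d$. Every $v\in M\sm T$ has a placed neighbor. If in addition $x_v\notin B$, then $v$ has at least $3d/4$ placed neighbors $u$ for which $\{x_u,x_v\}$ is wrong.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-classes}
There is a class system with $\nu=o(1)$.
\end{lemma}

Let us record a consequence of Lemma \ref{lem-tame}(b).

\begin{corollary}\label{cor-placed}
Let $x$ be tame for a class system with $\nu\leq\eta k/200$. If $x$ contains no vertex of $B$ and at most one wrong pair, then all roles are placed. If all defects contained in $x$ contain $x_v$, then all roles other than $v$ are placed.
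\end{corollary}
\begin{proof}
By Lemma \ref{lem-tame}(b), we have $M\sm T=\emptyset$ in the first case and $M\sm T\su\{v\}$ in the second. In both cases, $|T|\leq |M|/\sqrt d$ forces $T=\emptyset$.
\end{proof}

\subsection{Main proof}

Lemma \ref{lem-classes} allows a few vertices to behave arbitrarily. We first show that no vertex does.

\begin{claim}\label{claim-partition}
There is a class system $V_1,\dots,V_k$ with $B=\emptyset$, $\omega=o(1)$ and $\sum_v(\mu(V_v)-1)^2=o(1)$, such that for every $w\in V$ the vertices forming a wrong pair with $w$ have total weight $o(1)$. Furthermore, $Z=1+o(1)$.
\end{claim}
\begin{proof}
Start with a class system $K_1,\dots,K_k$ as in Lemma \ref{lem-classes}. By Lemmas \ref{lem-basic}(b) and \ref{lem-tame}(a), with probability $1-o(1)$ the embedding $X$ is tame and contains no defect. In this case all roles are placed, so $\prod_v\mu(K_v)\geq(1-o(1))Z$. Since $\sum_v\mu(K_v)\leq k$ and
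\begin{equation}\label{eq-log}
\log t\leq (t-1)-(t-1)^2/4\qquad\text{for }0<t\leq 2,
\end{equation}
we obtain $Z=1+o(1)$, $\prod_v\mu(K_v)=1-o(1)$ and $\sum_v(\mu(K_v)-1)^2=o(1)$.

Fix $w\in V$, and condition on $w\in X$. By Lemmas \ref{lem-basic} and \ref{lem-tame}(a), with conditional probability $1-o(1)$ the embedding $X$ is tame and all its defects contain $w$. By Corollary \ref{cor-placed}, all roles except that of $w$ are then placed.

Now choose one vertex from each class $K_u$ independently, with probability proportional to $\mu$. Let $I$ be the set of those $u$ for which the chosen vertex is adjacent to $w$. Call $I$ a \emph{pattern for $v$} if $I\sm\{v\}=N(v)$. By (i), patterns for different roles differ in at least $d$ elements. The embeddings with $x_v=w$ in which all other roles are placed have total weight at most
\[\mu(w)\cdot \prod_{u\neq v}\mu(K_u)\cdot\Pr[I\text{ is a pattern for }v].\]
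Summing over $v$ and comparing with the previous paragraph shows that $I$ is a pattern with probability $1-o(1)$.

Let $I'$ be an independent copy of $I$, and form $I''$ by following either $I$ or $I'$ in each coordinate, according to independent fair coins. Then $I''$ has the same distribution as $I$. If $I$ and $I'$ are patterns for different roles, then $I''$ is uniformly distributed on a discrete cube of dimension $j\geq d$. Each pattern in this cube has at most one pattern among its $j$ neighbors, so at most a fraction $j/(2j-1)\leq 2/3$ of the cube consists of patterns. It follows that $I$ and $I'$ are patterns for different roles with probability $o(1)$. Hence there is a single role $v(w)$ such that $I$ is a pattern for $v(w)$ with probability $1-o(1)$. As the coordinates of $I$ are independent, this means that the vertices that would form a wrong pair with $w$, if $w$ were put into the class $K_{v(w)}$, have total weight $o(1)$.

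Let $V_v=\{w\in V: v(w)=v\}$. If $w\in K_u$ with $u\neq v(w)$, then by (i) the vertices forming a wrong pair with $w$ in the original system have weight at least $1$. So the vertices that change their class, together with those in $B$, have total weight $O(\nu)=o(1)$. All assertions follow.
\end{proof}

From now on, we use the class system of Claim \ref{claim-partition}. Let $t_v=\mu(V_v)$, so that $\sum_vt_v=k$ and $\prod_vt_v=1-o(1)$. We bound the total weight of three kinds of embeddings.

First, consider the embeddings containing a wrong pair. Fix a wrong pair $\{w,w'\}$. An embedding containing it cannot place all roles. So by Corollary \ref{cor-placed}, it is not tame or it contains a second wrong pair. By Lemmas \ref{lem-basic}(b) and \ref{lem-tame}(a) and Claim \ref{claim-partition}, we obtain $\Pr[w,w'\in X]\leq o(1)\cdot\mu(w)\mu(w')$. Hence the embeddings of the first kind have total weight at most $o(1)\cdot\omega$.

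Second, consider the tame embeddings without wrong pairs. They place all roles. Choose one vertex from each class independently, with probability proportional to $\mu$, and let $W$ be the number of wrong pairs among the chosen vertices. By Claim \ref{claim-partition}, we have $\E W=(1+o(1))\omega$ and $\E\binom W2\leq o(1)\cdot\omega$. Thus $\Pr[W>0]\geq(1-o(1))\omega$, and the embeddings of the second kind have total weight at most $\prod_vt_v-(1-o(1))\omega$.

Third, consider an embedding that has no wrong pair and is not tame. It maps more than $\eta k\geq 2$ roles to one class. These roles form a module of $H$, so by (iv) the whole embedding lies in that class. By the minimality of $G$, the embeddings of this kind have total weight at most $\tau\sum_vt_v^k$.

Adding up, we obtain $Z\leq\prod_vt_v+\tau\sum_vt_v^k$. Let $\xi=\sum_v(t_v-1)^2=o(1)$. By \eqref{eq-log}, we have $\prod_vt_v\leq e^{-\xi/4}\leq 1-\xi/8$. Taylor's formula gives $\sum_vt_v^k\leq k+k^22^k\xi$. Since $\tau k^22^k<1/8$, we conclude that $Z\leq 1+\tau k=\tau k^k$. This contradiction proves Theorem \ref{thm-main}, apart from Lemmas \ref{lem-tame} and \ref{lem-classes}.

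\section{Proof of Lemma \ref{lem-tame}}\label{sec-tame}

For (a), let $j=\lceil\eta k/2\rceil-2$. If $X$ is not tame, then it contains $j$ pairwise disjoint defects avoiding $w_1,\dots,w_s$, or $j$ vertices of one class other than $w_1,\dots,w_s$. By Lemma \ref{lem-basic}(b), the probability in question is at most
\[e^2\mu(w_1)\dotsm\mu(w_s)\cdot\left(\frac{(e^2\nu)^j}{j!}+k\cdot\frac{(2e)^j}{j!}\right).\]
Since $j!\geq(j/e)^j$ and $e^3\nu/j\leq 1/e$, this implies (a).

For (b), taking a maximal family of disjoint defects in $x$ gives a set $U$ of at most $\eta k$ roles whose images meet all defects contained in $x$. For $v\notin U$, let $f(v)$ be such that $x_v\in K_{f(v)}$. Each fiber $F$ of $f$ has size at most $\eta k$.

Suppose that $v$ and $v'$ are distinct roles in the same fiber $F$. If some $u\in N(v)\sm N[v']$ were outside $U\cup F$, then one of the pairs $\{x_u,x_v\}$ and $\{x_u,x_{v'}\}$ would be wrong, contradicting the choice of $U$. So by (i), the role $v$ has at least $d/2$ neighbors in $U$ or at least $d/2$ neighbors in $F$. Applying (ii) to $U$ and to each fiber, we see that at most $2k/\sqrt d\leq\eta k$ roles lie in fibers with more than one element.

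On the remaining roles outside $U$, of which there are at least $(1-2\eta)k$, the map $f$ is injective. As there are no wrong pairs among their images, it is an isomorphism between induced subgraphs of $H$. By (iii), it moves at most $5\eta k$ roles. Hence $|M|\leq 7\eta k$, and (ii) gives $|T|\leq |M|/\sqrt d$.

Finally, let $v\in M\sm T$. It has at least $d$ neighbors, fewer than $d/4$ of which lie in $M$, so it has a placed neighbor. If $x_v\in K_{v'}$, then $v'\neq v$, and at least $3d/4$ roles $u\in N(v)\sm N[v']$ are placed. For each of them, $\{x_u,x_v\}$ is an edge between $K_u$ and $K_{v'}$, and is therefore wrong. This finishes the proof of Lemma \ref{lem-tame}.

\section{Proof of Lemma \ref{lem-classes}}\label{sec-classes}

The classes will be read off from a single embedding.

\begin{definition}
Let $x$ be an embedding. A vertex $w\in V$ \emph{agrees with the role $v$ at the role $u\neq v$} if $w\sim x_u$ and $v\sim u$ are both true or both false. It is a \emph{twin of $v$} if it agrees with $v$ at every $u\neq v$. Let $S_v(x)$ be the set of twins of $v$. Let $S_v^*(x)=S_v(x)$ if $\mu(S_v(x))\leq 2$, and $S_v^*(x)=\emptyset$ otherwise.
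\end{definition}

By (i), the sets $S_v(x)$ are disjoint. Since $x_u\in S_u(x)$ for all $u$, replacing $x_v$ by any twin of $v$ gives an embedding, and it does not change $S_v(x)$. The sets $S_v^*(x)$ form a class system, whose set of leftover vertices we denote by $B(x)$. Let
\[D=\E[\mu(B(X))]=\sum_{v}\big(1-\E[\mu(S_v^*(X))]\big).\]

\begin{claim}\label{claim-reference}
There is a class system with $\nu\leq 2D$.
\end{claim}
\begin{proof}
It suffices to show that the class system given by $X$ satisfies $\E[\omega]\leq D$. Consider a triple $(x,w,w')$, where $w\in S_v^*(x)$ and $w'\in S_{v'}^*(x)$ form a wrong pair. Let $x'$ be obtained from $x$ by replacing $x_v$ with $w$. With respect to $x'$, the vertex $w'$ disagrees with $v'$ at $v$ and nowhere else. By (i), it is not a twin of any role, so $w'\in B(x')$. Also by (i), the roles $v$ and $v'$ are determined by $x'$ and $w'$.

The triple can therefore be recovered from $x'$, $w'$ and $x_v$, and $x_v$ lies in the set $S_v(x')$ of weight at most $2$. Since $\wt(x)\mu(w)=\wt(x')\mu(x_v)$, summing over all triples gives $2\E[\omega]\leq 2D$.
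\end{proof}

It remains to prove that $D=o(1)$. We will derive a general inequality for $D$ and apply it twice.

\subsection{Weighting the embeddings}

Let $\prec$ be a uniformly random order of the roles, independent of $X$. Call a role $v$ \emph{resolved} if for every $v'\neq v$ there is a role $u\prec v$ with $u\neq v'$ that is adjacent to exactly one of $v$ and $v'$. For an embedding $x$, define the \emph{cell} $C_v(x)$ to be the set of vertices that agree with $v$ at every $u\prec v$. It depends only on the vertices $x_u$ with $u\prec v$, and $x_v\in S_v(x)\su C_v(x)$.

If $v$ is resolved, then $C_v(x)$ is disjoint from $C_{v'}(x)$ for all $v'\succ v$, and from $S_{v'}(x)$ for all $v'\neq v$. In particular, the cells of the resolved roles are pairwise disjoint. Let $\theta=6(\log d)/d$.

\begin{claim}\label{claim-order}
Each role is unresolved with probability at most $\theta$. If $x$ is an embedding and $w$ is not a twin of any role, then with probability at least $1/2$ the vertex $w$ lies in no cell of a resolved role.
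\end{claim}
\begin{proof}
Generate $\prec$ by giving the roles independent uniform times in $[0,1]$, and let $t=5(\log d)/d$. Suppose that $v$ has time at least $t$, and that for each $v'\neq v$ within distance two of $v$, some role in $N(v)\sm N[v']$ has time less than $t$. Then $v$ is resolved, because any neighbor of $v$ distinguishes it from all roles at distance more than two. By (i), this fails with probability at most $t+\Delta^2(1-t)^d\leq t+1/d\leq\theta$.

For the second statement, reveal the order one role at a time. Call a role $v$ \emph{alive} as long as $w$ agrees with $v$ at all revealed roles other than $v$. If $v$ is resolved and $w\in C_v(x)$, then $v$ is the only role alive just before it is revealed. Consider the first moment at which at most one role is alive. Since the set of roles that are alive only shrinks, $w$ can lie in the cell of a resolved role only if exactly one role $v$ is alive at this moment, $v$ is not yet revealed, and $v$ stays alive until it is revealed. But $w$ disagrees with $v$ at some role $u$, which is not yet revealed either. With conditional probability $1/2$ we have $u\prec v$, and then $w\notin C_v(x)$.
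\end{proof}

Let $P$ consist of all unresolved roles together with some further roles, added at random so that $\Pr[v\in P]=\theta$ for every $v$. The pair $(\prec,P)$ is independent of $X$. A \emph{partial map} is a map from a set of roles to $V$.

\begin{lemma}\label{lem-weights}
Suppose that for each outcome of $(\prec,P)$, we are given a set $Q=Q(x)\supseteq P$ for every embedding $x$, and a non-negative function $\sigma$ on partial maps whose values sum to at most $1$. Then
\[D\leq 20\cdot\E\left[\log\frac{\wt(X|_Q)}{\sigma(X|_Q)}+|Q\sm P|\right].\]
\end{lemma}
\begin{proof}
Fix $(\prec,P)$, and define
\[\rho(x)=\sigma(x|_Q)\cdot\prod_{v\notin Q}\frac{\mu(x_v)}{\mu(C_v(x))}.\]
Given a partial map, we can try to extend it by going through the remaining roles in the order $\prec$, choosing each image from its cell with probability proportional to $\mu$. The product above is the probability that this process extends $x|_Q$ to $x$. Hence $\sum_x\rho(x)\leq 1$. By Jensen's inequality, $\E_X\log(Z\rho(X)/\wt(X))\leq 0$, that is,
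\begin{equation}\label{eq-jensen}
0<\log Z\leq \E_X\left[\log\frac{\wt(X|_Q)}{\sigma(X|_Q)}+\sum_{v\notin Q}\log\mu(C_v(X))\right].
\end{equation}

Let us bound the last sum, omitting $X$ from the notation. We have $\log t\leq t-1$ for all $t>0$, and $\log t\leq t-1-t/10$ for $t>2$. Since $S_v\su C_v$, this gives
\[\log\mu(C_v)\leq\mu(C_v)-1-\tfrac1{10}\mu(S_v\sm S_v^*).\]
The right-hand side is at least $-1$, so we may include it for all $v\in Q\sm P$ at a cost of $|Q\sm P|$.

Let $L$ be the set of vertices that are not twins of any role and lie in no cell of a resolved role. The set $L$, the cells $C_v$ for $v\notin P$, and the sets $S_v$ for $v\in P$ are pairwise disjoint. As $\mu(V)=k$, we get
\[\sum_{v\notin P}(\mu(C_v)-1)\leq\sum_{v\in P}(1-\mu(S_v))-\mu(L).\]
Altogether,
\[\sum_{v\notin Q}\log\mu(C_v)\leq|Q\sm P|+\sum_{v\in P}(1-\mu(S_v^*))-\frac1{10}\sum_{v\in[k]}\mu(S_v\sm S_v^*)-\mu(L).\]

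Now average over $X$ and $(\prec,P)$. The sum over $v\in P$ has expectation $\theta D$. The set $B(X)$ consists of the sets $S_v\sm S_v^*$ and the vertices that are not twins of any role. So by Claim \ref{claim-order}, the last two terms together have expectation at most $-D/10$. Since $\theta\leq 1/20$, the lemma follows from \eqref{eq-jensen}.
\end{proof}

\subsection{A first bound}

\begin{claim}\label{claim-crude}
We have $D=O(k(\log d)^2/d)$.
\end{claim}
\begin{proof}
As $H$ has minimum degree at least $d$, it has a dominating set of size $O(k(\log d)/d)$, see \cite[Theorem 1.2.2]{AS}. Since $H$ is connected, we can repeatedly join two components of this set by adding at most two roles. This gives a connected dominating set $Q_0$ of size $O(k(\log d)/d)$.

Let $Q=P\cup Q_0$. Then $H[Q]$ is connected, so we can list $Q$ in such a way that each role but the first has an earlier neighbor. Choose the image of the first role from $V$, and the image of each further role from the neighborhood of the image of such an earlier neighbor, always with probability proportional to $\mu$. Let $\sigma(z)$ be the probability that this process produces $z$. By Lemma \ref{lem-basic}(c), every embedding $x$ satisfies $\wt(x|_Q)/\sigma(x|_Q)\leq k(3\Delta)^{|Q|}$. Lemma \ref{lem-weights} now gives
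\[D\leq 20\big(\log k+(1+\log(3\Delta))\cdot\E|Q|\big).\]
The claim follows from $\Delta\leq d^2$, $\E|Q|=O(k(\log d)/d)$ and $\log k\leq k(\log d)/d$.
\end{proof}

\subsection{Main proof}

Fix a class system $K_1,\dots,K_k$ with $\nu\leq 2D$, as in Claim \ref{claim-reference}. By Claim \ref{claim-crude}, we have $\nu\leq\eta k/200$, so Lemma \ref{lem-tame} applies.

We now choose $\sigma$ more economically. A placed role in $P$ can simply be guessed from its class. The other roles in $P$ will be described by short connections to defects.

\begin{definition}
A \emph{piece} is a partial map $z\colon J\to V$ such that $H[J]$ is connected, $z$ embeds $H[J]$ as an induced subgraph of $G$, and the following two conditions hold.
\begin{itemize}
\item We have $z_v\in K_v$ for some $v\in J$.
\item Either $z_v\in B$ for some $v\in J$, or $\{z_u,z_v\}$ is wrong for some edge $uv$ of $H[J]$.
\end{itemize}
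\end{definition}

\begin{claim}\label{claim-pieces}
The sum of $d^{-6|J|}\wt(z)$ over all pieces $z\colon J\to V$ is at most $\nu/d$.
\end{claim}
\begin{proof}
Consider a piece with $|J|=j$. Choose a spanning tree of $H[J]$ rooted at a role $v$ as in the second condition. In the case of a wrong pair, choose it so that $u$ is the first child of $v$. There are at most $4^j$ possibilities for the shape of this ordered rooted tree.

Given the shape, the choices for the defect at the root have total weight at most $\mu(B)+2\omega\leq 2\nu$. Each further node is mapped into the neighborhood of the image of its parent, which has weight at most $3\Delta$. It remains to specify the roles of the nodes. There are $j$ choices for a node as in the first condition, and its role is determined by the class of its image. Walking along the tree from this node, there are at most $\Delta$ choices for each further role.

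Thus the pieces with $|J|=j$ have total weight at most $2\nu j(12\Delta^2)^j$. Since $\Delta\leq d^2$, the sum in the claim is at most $2\nu\sum_{j\geq1}j(12/d^2)^j\leq\nu/d$.
\end{proof}

\begin{claim}\label{claim-cover}
For each tame embedding $x$ and each outcome of $P$, there is a set $R$ of roles such that all roles in $P\sm R$ are placed, and the restriction of $x$ to each component of $H[R]$ is a piece. Setting $R=\emptyset$ if $x$ is not tame, these sets can be chosen so that $\E|R|=O(D/\sqrt d)$.
\end{claim}
\begin{proof}
Let $M$ and $T$ be as in Lemma \ref{lem-tame}(b). For each $v\in M\sm T$, choose a placed neighbor $u(v)$ such that $x_v\in B$ or $\{x_{u(v)},x_v\}$ is wrong. This assigns a different defect to each role in $M\sm T$. So $|M|\leq 2|M\sm T|$ is at most twice the number of defects contained in $x$. By Lemma \ref{lem-basic}(b), the expected number of defects contained in $X$ is at most $e^2\nu\leq 2e^2D$.

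Every component $J$ of $H[T]$ has a neighbor in $M\sm T$. Otherwise each role in $J$ would have at least $d/4$ neighbors in $J$, contradicting (ii). Let $R'$ consist of one such neighbor for each component, together with all roles in $(M\sm T)\cap P$, and let
\[R=T\cup R'\cup\{u(v):v\in R'\}.\]
Then $M\cap P\su R$. Each component of $H[R]$ contains some $v\in R'$ together with $u(v)$, and therefore gives a piece. Finally,
\[|R|\leq 3|T|+2|M\cap P|\leq 3|M|/\sqrt d+2|M\cap P|.\]
Since $P$ is independent of $X$, we obtain $\E|R|\leq(3/\sqrt d+2\theta)\cdot 4e^2D=O(D/\sqrt d)$.
\end{proof}

Let $Q(x)=P\cup R$ if $x$ is tame, and $Q(x)=[k]$ otherwise. We define $\sigma$ by distributing mass as follows. For each set of pieces with disjoint domains, whose union we call $R$, consider all maps $z\colon P\cup R\to V$ that extend these pieces and satisfy $z_v\in K_v$ for $v\in P\sm R$. Give each such map the mass
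\[\left(1-\frac1k\right)e^{-\nu/d}\cdot d^{-6|R|}\cdot\frac{\wt(z)}{\prod_{v\in P\sm R}\mu(K_v)}.\]
For a fixed set of pieces, these masses sum to at most $(1-1/k)e^{-\nu/d}$ times the product of the corresponding terms in Claim \ref{claim-pieces}. The sum of these products over all sets of pieces is at most $e^{\nu/d}$. So the total mass distributed so far is at most $1-1/k$. In addition, give every map $z\colon[k]\to V$ the mass $\wt(z)/k^{k+1}$. Let $\sigma(z)$ be the total mass received by $z$. The values of $\sigma$ sum to at most $1$.

Let $\Phi=\sum_{v\in P}(\mu(K_v)-1)$, and note that $\Phi\geq-k$ and $\E\Phi\leq 0$. If $x$ is tame, then $\sum_{v\in P\sm R}\log\mu(K_v)\leq\Phi+|R|$, and so
\[\log\frac{\wt(x|_Q)}{\sigma(x|_Q)}+|Q\sm P|\leq\Phi+\frac2k+\frac\nu d+(6\log d+2)|R|.\]
If $x$ is not tame, then the left-hand side is at most $(k+1)\log k+k\leq\Phi+3k\log k$. Hence Lemma \ref{lem-weights}, Lemma \ref{lem-tame}(a) and Claim \ref{claim-cover} give
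\[D\leq O\left(\frac{\log d}{\sqrt d}\right)\cdot D+O\left(\frac1k+ke^{-\eta k/3}\log k\right).\]
As $d$ is large, this implies $D=o(1)$. Together with Claim \ref{claim-reference}, this finishes the proof of Lemma \ref{lem-classes}.

\section{Proof of Theorems \ref{thm-gnp} and \ref{thm-reg}}\label{sec-random}

It remains to check that the random graphs in question are rigid. In this section, asymptotic notation refers to $k\to\infty$. Robust forms of asymmetry such as (iii) have been studied before, see \cite{KSV,OWWZ}. We give a short first moment proof of the form that we need.

\begin{lemma}\label{lem-random}
Fix $K\geq 1$, let $\eta=1/(56e^2K)$, and let $d=d(k)$ be at least a sufficiently large constant depending on $K$. Let $H$ be a random graph on $[k]$ in which any $m\leq kd/8$ given pairs are all edges with probability at most $C(Kd/k)^m$, where $C$ does not depend on $k$. Then $H$ satisfies {\rm(ii)} with high probability. If $d\leq\sqrt k$, then the probability that $H$ satisfies {\rm(i)} but not {\rm(iii)} is $o(1)$.
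\end{lemma}
\begin{proof}
Suppose that (ii) fails for a set $U$ of size $u$. Then $u\geq d/4$, and there is a set of $t=\lfloor u/\sqrt d\rfloor+1\leq u$ vertices, each with at least $d/4$ neighbors in $U$. At least $m=\lceil td/8\rceil\geq u\sqrt d/8$ of the at most $tu$ pairs between these two sets are edges. Writing $\beta=8eKu/k\leq 1/e$, the probability that such sets exist for a given $u$ is at most
\[\binom ku^2\binom{tu}{m}C\left(\frac{Kd}k\right)^m\leq C\left(\Big(\frac{8e^2K}{\beta}\Big)^2\beta^{\sqrt d/8}\right)^u\leq C\beta^u.\]
Each of these bounds is at most $Ce^{-u}$ and tends to zero for fixed $u$. Their sum is therefore $o(1)$.

Now let $d\leq\sqrt k$. Suppose that (i) and (ii) hold, and that an isomorphism $f$ with domain $A$ violates (iii). By (ii) applied to $[k]\sm A$, at least $4\eta k$ of the moved vertices have at least $3d/4$ neighbors in $A$. So at least $3\eta kd/2$ edges of $H[A]$ have a moved endpoint, and $f$ maps at most $k/2$ of these to themselves. Hence at least $\eta kd$ edges $g$ of $H[A]$ satisfy $f(g)\neq g$.

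We can greedily choose $m=\lceil\eta kd/3\rceil$ of these edges so that the $2m$ edges $g$ and $f(g)$ are distinct. There are at most $(k+1)^k$ partial maps $f$. The probability of finding such a configuration is thus at most
\[(k+1)^k\binom{k^2}{m}C\left(\frac{Kd}k\right)^{2m}\leq C(k+1)^k\left(\frac{3eK^2d}{\eta k}\right)^m\leq C(k+1)^kk^{-m/3}=o(1),\]
where we used that $m\geq 4k$.
\end{proof}

For (iv), we use the following observation.

\begin{claim}\label{claim-module}
If $H$ satisfies {\rm(i)} and {\rm(ii)}, then every module with at least two vertices has more than $7\eta k$ vertices. If in addition $H$ is connected and has maximum degree at most $7\eta k$, then $H$ is prime.
\end{claim}
\begin{proof}
For distinct vertices $u$ and $v$ of a module $F$, we have $N(u)\sm N[v]\su F$. So every vertex of $F$ has at least $d$ neighbors in $F$, and (ii) gives $|F|>7\eta k$. If $H$ is connected and $F\neq[k]$, then some vertex outside $F$ is adjacent to all of $F$, and so has degree greater than $7\eta k$.
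\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
We use the following standard facts, see \cite{B}. For fixed $r\geq 3$, the random $r$-regular graph is connected with high probability. It can be generated by taking a uniformly random pairing of $rk$ half-edges and conditioning on the result being simple, an event whose probability is bounded away from zero.

In the random pairing, $m\leq rk/4$ given pairs of vertices are all joined with probability at most
\[r^{2m}\prod_{i=0}^{m-1}(rk-2i-1)^{-1}\leq(2r/k)^m.\]
So Lemma \ref{lem-random} applies with $d=r-3$ and $K=4$. The same estimate shows that the expected number of copies of $K_{2,3}$ is $O(1/k)$. Thus, with high probability any two vertices have at most two common neighbors, which gives (i). By Lemma \ref{lem-random} and Claim \ref{claim-module}, the graph $H$ is $(d,\eta)$-rigid with high probability, where $\eta$ does not depend on $r$. The result now follows from Theorem \ref{thm-main}.
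\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gnp}]
Since inducibility is invariant under taking complements, we may assume that $p\leq 1/2$.

If $p\leq(1-\eps)(\log k)/k$, then with high probability $H$ has at least two isolated vertices \cite{B}. In a balanced blow-up of $H$ on $n$ vertices, we can then choose any two vertices from the union of the two corresponding parts, and one vertex from each other part. As $n\to\infty$, this gives $(2+o(1))(n/k)^k$ induced copies of $H$, so $\ind(H)\geq 2\cdot k!/k^k$.

Now let $p\geq(1+\eps)(\log k)/k$. With high probability $H$ is connected \cite{B}. By the Chernoff bound, there is a constant $0<c<1/4$, depending on $\eps$, such that with high probability all degrees lie between $2ckp$ and $10kp$. Let $d=ckp$ and $K=1/c$, and take $\eta$ as in Lemma \ref{lem-random}.

If $p\leq k^{-2/3}$, then the probability that some two vertices have ten common neighbors is at most $k^2(kp^2)^{10}=o(1)$. If $p>k^{-2/3}$, then by the Chernoff bound, with high probability $|N(u)\sm N[v]|\geq kp/4$ for all distinct $u$ and $v$. In both cases (i) holds with high probability. Lemma \ref{lem-random} gives (ii). If $d\leq\sqrt k$, then Lemma \ref{lem-random} and Claim \ref{claim-module} also give (iii) and (iv).

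Finally, suppose that $d>\sqrt k$, so that $p>k^{-1/2}$. Let $f$ be an injective map, defined on at least $(1-2\eta)k$ vertices, that moves more than $5\eta k$ of them. At least $\eta k^2$ pairs $g$ in its domain satisfy $f(g)\neq g$, and we can choose at least $\eta k^2/3$ of them so that all pairs $g$ and $f(g)$ are distinct. Each chosen pair $g$ has the same adjacency status as $f(g)$ with probability at most $1-p$, independently of the others. So (iii) fails with probability at most $(k+1)^ke^{-\eta pk^2/3}=o(1)$.

The expected number of modules of size $j$ is at most $\big(2k(1-p)^j\big)^{k-j}$, and the sum of these terms over $7\eta k<j<k$ is $o(1)$. By Claim \ref{claim-module}, this gives (iv).

Thus $H$ is $(d,\eta)$-rigid with high probability. Since $\eta$ is fixed and $d\to\infty$, Theorem \ref{thm-main} finishes the proof.
\end{proof}

\end{document}
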